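\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\N{{\mathbb N}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\BB{{\mathcal B}} \def\EE{{\mathcal E}} \def\FF{{\mathcal F}}
\def\HH{{\mathcal H}} \def\TT{{\mathcal T}} \def\QQ{{\mathcal Q}}
\def\1{{\bf 1}} \def\eps{\varepsilon} \def\wt{\widetilde} \def\ol{\overline}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf Unavoidable collections of balls for censored stable processes: no separation and rough boundaries}
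\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit necessary and sufficient condition for a collection of balls to be unavoidable for the censored $\alpha$-stable process, $\alpha\in(1,2)$. Mimica and Vondra\v cek obtained such a condition for separated balls in $C^{1,1}$ open sets. Here no separation is assumed, and the state space is any bounded Lipschitz open set, or more generally any bounded fat open set with uniformly rectifiable boundary. The main step is a Dahlberg-type theorem: in these sets the harmonic measure of the censored process and the surface measure are mutually absolutely continuous. In terms of harmonic measure, the criterion extends to fractal boundaries and to all $\alpha\in(0,2)$.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J45; Secondary 31B15, 28A75.

\noindent{\bf Keywords and phrases}: Censored stable process, champagne subregion, harmonic measure, uniform rectifiability

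\section{Introduction}\label{s:intro}

Place in the unit ball a sequence of closed balls that accumulate only at the boundary. When is Brownian motion certain to hit one of them before it exits? This question was studied in \cite{Ake,OCS,GG,Pre}. Gardiner and Ghergu \cite{GG} answered it by a series test, provided that the balls are sufficiently separated.

Mimica and Vondra\v cek \cite{MV} asked the same question for the censored $\alpha$-stable process $Y=(Y_t,\P_x)$ in a bounded open set $D\subset\R^d$, $d\ge2$. This is the isotropic stable process with its jumps out of $D$ suppressed \cite{BBC}. We write $\zeta$ for its lifetime, $T_E$ for the hitting time of $E$, and $\delta(x)=\dist(x,\partial D)$. By a \emph{collection of bubbles} we mean a sequence of balls $\ol B(x_n,r_n)$, $x_n\in D$, with
$$
\delta(x_n)\to0\qquad\text{and}\qquad \sup_n r_n/\delta(x_n)<1 .
$$
The bubbles may overlap. Let $A$ be their union and fix $x_0\in D\setminus A$. We call $A$ \emph{unavoidable} if $\P_{x_0}(T_A<\zeta)=1$. Let $\sigma$ be the Hausdorff measure $\HH^{d-1}$ restricted to $\partial D$.

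The main theorem of \cite{MV} concerns $\alpha\in(1,2)$, a $C^{1,1}$ open set $D$, and disjoint bubbles with $\sup r_n/\delta(x_n)<1/2$. It says that the condition
\begin{equation}\label{e:MV}
\sum_{n\ge1}\frac{\delta(x_n)^{2\alpha-2}}{|x_n-z|^{d+\alpha-2}}\,r_n^{d-\alpha}=\infty\quad\text{for $\sigma$-a.e. }z\in\partial D
\end{equation}
is necessary for $A$ to be unavoidable, and that it is sufficient if
\begin{equation}\label{e:sep}
\inf_{m\ne n}\frac{|x_m-x_n|}{r_n^{1-\alpha/d}\delta(x_n)^{\alpha/d}}>0 .
\end{equation}

The purpose of this paper is to remove both the separation and the smoothness. The series in \eqref{e:MV} overcounts bubbles that screen each other, and we correct this in one pass through the sequence. Fix any $\beta>0$ and define the set $I\subset\N$ of \emph{retained} indices recursively by
\begin{equation}\label{e:rule}
n\in I\quad\Longleftrightarrow\quad
\sum_{\substack{m\in I,\ m<n\\ |x_m-x_n|\le\delta(x_n)/2}}\Big(\frac{r_m}{r_m+r_n+|x_m-x_n|}\Big)^{d-\alpha}\le\beta .
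\end{equation}
The set $I$ depends on $\beta$ and on the enumeration, but our results hold for every choice.

We always assume that $D$ is \emph{fat}. It need not be connected.
\begin{itemize}
\item[(F)] There is $\kappa\in(0,1)$ such that $D\cap B(z,r)$ contains a ball of radius $\kappa r$ whenever $z\in\partial D$ and $0<r\le\diam D$.
\end{itemize}
The boundary is \emph{Ahlfors regular} if $\sigma(B(z,r))\asymp r^{d-1}$ for these $z$ and $r$. It is \emph{uniformly rectifiable} if, in addition, a fixed proportion of $\sigma(B(z,r))$ is always carried by a Lipschitz image of a $(d-1)$-dimensional ball of radius $r$, with a fixed Lipschitz constant. Bounded Lipschitz open sets and chord-arc domains have all these properties, and so does a ball slit along a disc.

\begin{theorem}\label{t:1}
Let $\alpha\in(1,2)$ and let $D$ be a bounded fat open set with uniformly rectifiable boundary. The union $A$ of a collection of bubbles is unavoidable if and only if
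\begin{equation}\label{e:main}
\sum_{n\in I}\frac{\delta(x_n)^{2\alpha-2}}{|x_n-z|^{d+\alpha-2}}\,r_n^{d-\alpha}=\infty\quad\text{for $\sigma$-a.e. }z\in\partial D .
\end{equation}
In particular, \eqref{e:MV} is always necessary, and it is sufficient under \eqref{e:sep}.
\end{theorem}

The second result allows fractal boundaries and describes individual paths. Let $\cp$ be the Riesz capacity for the kernel $|x-y|^{\alpha-d}$, normalized so that $\cp\ol B(x,r)=r^{d-\alpha}$. We replace rectifiability by a thickness condition.
\begin{itemize}
\item[(T)] There is $c>0$ such that $\cp(\partial D\cap\ol B(z,r))\ge cr^{d-\alpha}$ for $z\in\partial D$ and $0<r\le\diam D$.
\end{itemize}
This holds if $\partial D$ carries a measure $\nu$ with $\nu(B(z,r))\asymp r^s$ for some $s>d-\alpha$, since $\nu$ restricted to $B(z,r)$ then has energy at most $Cr^{2s+\alpha-d}$. So (T) holds in the setting of Theorem \ref{t:1}, and in the von Koch snowflake when $\alpha>2-\log4/\log3$. Under (F) and (T) the process converges to a boundary point. We denote its harmonic measure by $\omega_x=\P_x(Y_{\zeta-}\in\cdot\,)$ and put $\omega=\omega_{x_0}$.

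\begin{theorem}\label{t:2}
Let $\alpha\in(0,2)$ and let $D$ be a bounded open set satisfying {\rm(F)} and {\rm(T)}. For a collection of bubbles put
$$
\Sigma(z)=\sum_{n\in I,\ |x_n-z|<2\delta(x_n)}\Big(\frac{r_n}{\delta(x_n)}\Big)^{d-\alpha},\qquad z\in\partial D .
$$
Almost surely, $Y$ hits infinitely many bubbles if and only if $\Sigma(Y_{\zeta-})=\infty$. Moreover, $A$ is unavoidable if and only if $\Sigma=\infty$ $\omega$-a.e.
\end{theorem}

The passage from Theorem \ref{t:2} to Theorem \ref{t:1} rests on the next result. Inequality \eqref{e:Ainf} is the reverse Jensen form of the $A_\infty$ condition.

\begin{theorem}\label{t:3}
Under the assumptions of Theorem \ref{t:1}, $\omega$ and $\sigma$ are mutually absolutely continuous. There is a constant $C$ such that for all $\Delta=B(z,r)$ with $z\in\partial D$ and $0<r\le\frac12\diam D$,
\begin{equation}\label{e:Ainf}
\log\frac{\omega(\Delta)}{\sigma(\Delta)}\le C+\frac1{\sigma(\Delta)}\int_\Delta\log\frac{d\omega}{d\sigma}\,d\sigma .
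\end{equation}
\end{theorem}

The proof in \cite{MV} uses minimal thinness and explicit estimates of the Green function and the Martin kernel, which are not available here. We use instead a comparison of harmonic measure with the Green function (Section \ref{s:hm}) and a second moment argument (Section \ref{s:wiener}). Section \ref{s:cap} shows that the rule \eqref{e:rule} computes the capacity of a union of bubbles up to constants. For Theorem \ref{t:3} we construct an almost harmonic function $h\asymp\delta^{\alpha-1}$ whose flux through the boundary is almost $\sigma$ (Section \ref{s:h}), and then test the equation for a Green potential $g$ against $h/g$. The theorems are proved in Sections \ref{s:t3} and \ref{s:t12}. Section \ref{s:ex} shows that \eqref{e:sep} is the optimal pairwise separation condition for the test \eqref{e:MV}, that Theorem \ref{t:1} fails for general Ahlfors regular boundaries, and that Theorem \ref{t:2} fails without (T). We do not claim that uniform rectifiability is necessary for the conclusion of Theorem \ref{t:1}.

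Let us comment on related work. Series tests for separated balls and other processes are given in \cite{MV2,Han1,Han2}, small unavoidable sets are constructed in \cite{HN}, and capacitary tests for minimal thinness for killed L\'evy processes are in \cite{KSV}. For $C^{1,1}$ open sets the equivalence of $\omega$ and $\sigma$ is due to Kim \cite{Kim}; the decay rate $\delta^{\alpha-1}$ of harmonic functions in $C^{1,\eta}$ open sets is studied in \cite{Gua,CKSV}. We know of no earlier proof of this equivalence in Lipschitz sets. For Brownian motion it is due to Dahlberg \cite{Dah} in Lipschitz domains, and to David--Jerison \cite{DJ} and Semmes \cite{Sem} in chord-arc domains. In contrast with Theorem \ref{t:3}, the Brownian result needs a connectivity hypothesis \cite{BJ,AHMMT}. The recent Dahlberg theorem of Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} concerns a different object, the exit distribution of the uncensored process, which lives in the exterior of $D$. We rely on Tolsa's characterization of uniform rectifiability \cite{Tol}. The idea of using it to study the logarithm of the ratio of a Green function and a smooth distance comes from work on local operators by David, Feneuil, Li and Mayboroda \cite{DFM,FLM}.

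Conventions: $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Unless stated otherwise, constants may depend on $d,\alpha,D,x_0,\beta$, on $\sup r_n/\delta(x_n)$, and on parameters fixed in the statement being proved. The total mass of a measure $\mu$ is $\|\mu\|$, the Lebesgue measure of $E$ is $|E|$, and $\lambda B$ is the concentric dilate of a ball $B$. By scaling we assume that $\diam D=1$.

\section{Preliminaries on censored stable processes}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:cap} we assume that $\alpha\in(0,2)$ and that (F) and (T) hold. Put $U\mu(x)=\int|x-y|^{\alpha-d}\mu(dy)$. If $K$ is compact, $\mu\neq0$ is carried by $K$, and $U\nu\ge1$ on $K$, then
\begin{equation}\label{e:cap}
\|\mu\|^2\Big/\int U\mu\,d\mu\ \lesssim\ \cp K\ \lesssim\ \|\nu\| .
\end{equation}
Let $J(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$ be the stable jump kernel and
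$$
\EE(u,v)=\frac12\int_D\int_D(u(x)-u(y))(v(x)-v(y))J(x,y)\,dy\,dx .
$$
The Dirichlet form of $Y$ is $(\EE,\FF)$, where $\FF$ is the closure of $C_c^\infty(D)$. By (F), $|\partial D|=0$ and $|D\cap B(x,r)|\asymp r^d$ for $x\in\ol D$, $r\le1$. By \cite[Theorem 1.1]{CK}, the form $\EE$ with its maximal domain is then associated with a conservative Feller process $\ol Y$ on $\ol D$ whose transition density satisfies
\begin{equation}\label{e:hk}
\ol p(t,x,y)\asymp t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha},\qquad 0<t\le1,\quad x,y\in\ol D .
\end{equation}
The process $Y$ is $\ol Y$ killed on hitting $\partial D$ \cite[Remark 2.1]{BBC}, and the L\'evy system of $\ol Y$ is $(\1_D(y)J(x,y)\,dy,dt)$. Writing $\tau$ for exit times of $\ol Y$, we have the standard consequence of \eqref{e:hk}
\begin{equation}\label{e:exit}
\P_x(\tau_{B(x,r)}\le t)\lesssim tr^{-\alpha}.
\end{equation}

We use the following fact about symmetric processes with transition densities; see \cite[Chapter VI]{BG} and \cite[Chapters 2 and 4]{FOT}. For compact $K$, the function $x\mapsto\E_xe^{-T_K}$ is the $1$-potential of a measure on $K$ whose mass is the reciprocal of the minimal $1$-energy of a probability measure on $K$. For a transient process the same is true of the hitting probability and the Green function.

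\begin{lemma}\label{l:bourgain}
We have $\sup_x\E_x\zeta<\infty$ and $Y_{\zeta-}\in\partial D$ a.s. There is $M>2$ such that $\omega_x(B(x,M\delta(x)))\gtrsim1$ for all $x\in D$.
\end{lemma}
\pf By \eqref{e:hk} the $1$-resolvent density of $\ol Y$ is comparable to $|x-y|^{\alpha-d}$. So for $\ol Y$ and compact $K\subset\ol D$ we have $e_K(x):=\E_xe^{-T_K}\asymp U\mu_K(x)$, where $\mu_K$ is carried by $K$ and $\|\mu_K\|\asymp\cp K$. Taking $K=\partial D$ gives $\E_xe^{-\zeta}\gtrsim1$, and hence $\sup_x\E_x\zeta<\infty$ by the Markov property. No jump lands in the null set $\partial D$, so $Y_{\zeta-}=\ol Y_\zeta\in\partial D$.

Now let $K=\partial D\cap\ol B(x,2\delta(x))$. By (T), $e_K(x)\ge c_1$, while $e_K\le c_2(M-2)^{\alpha-d}\le c_1/2$ off $B(x,M\delta(x))$ if $M$ is large. Thus $\ol Y$ hits $K$ before leaving this ball with probability at least $c_1/2$. \qed

The times $\tau_n=\inf\{t:\delta(Y_t)<1/n\}$ satisfy $\tau_n<\zeta$, and $\tau_n\uparrow\zeta$ by quasi-left-continuity. The martingale $\P_x(Y_{\zeta-}\in F\mid\FF_t)$ equals $\omega_{Y_t}(F)$ for $t<\zeta$ and has left limits. L\'evy's zero-one law along $(\tau_n)$ therefore gives, for Borel $F\subset\partial D$,
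\begin{equation}\label{e:levy}
\lim_{t\uparrow\zeta}\omega_{Y_t}(F)=\1_F(Y_{\zeta-})\quad\text{a.s.}
\end{equation}

A function $u\ge0$ on $D$ is harmonic in an open set $V\subset D$ if $u(x)=\E_xu(Y_{\tau_{V'}})$ for all open $V'\Subset V$ and $x\in V'$. If $u$ is harmonic in $B(x,r)\subset D$, then $u\asymp u(x)$ on $B(x,r/2)$ by \cite[Theorem 3.2]{BBC}. Until its first suppressed jump $Y$ is the stable process, so $\E_x\tau_{B(x,r/2)}\gtrsim r^\alpha$. Together with the L\'evy system, these two facts give
\begin{equation}\label{e:weakH}
u(x)\gtrsim r^\alpha\int_D\frac{u(y)}{(r+|x-y|)^{d+\alpha}}\,dy .
\end{equation}
If $u$ is also harmonic in $B(y,r)\subset D$, it follows that
\begin{equation}\label{e:H}
u(y)\lesssim(1+|x-y|/r)^{d+\alpha}u(x).
\end{equation}
These constants depend only on $d$ and $\alpha$. In particular all the measures $\omega_x$ have the same null sets.

The Green function $G$ of $Y$ is symmetric, and $G(x,\cdot)$ is harmonic in $D\setminus\{x\}$. By \eqref{e:hk} and $\sup_x\E_x\zeta<\infty$,
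\begin{equation}\label{e:Gup}
G(x,y)\le C_G|x-y|^{\alpha-d}.
\end{equation}
Also $G(x,y)\gtrsim|x-y|^{\alpha-d}$ if $|x-y|\le\delta(x)\wedge\delta(y)$, by \eqref{e:H} and comparison with the stable process killed outside $B(x,\delta(x))$. Let $Q\subset D$ be a closed cube with center $y_Q$ and diameter $\ell_Q\le\dist(Q,\partial D)$. The equilibrium measure for $Y$ of a compact $K\subset Q$ then has mass comparable to $\cp K$, and \eqref{e:H} yields
\begin{equation}\label{e:hit}
\P_x(T_K<\zeta)\asymp G(x,y_Q)\cp K\qquad\text{if }\dist(x,Q)\ge\ell_Q/2 .
\end{equation}
The constants in \eqref{e:hit} depend only on $d$, $\alpha$ and $C_G$.

\section{Estimates of harmonic measure}\label{s:hm}

The next lemma is an analog of the estimate of Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}. The iteration in part (c) is in the spirit of the box method \cite{BB}.

\begin{lemma}\label{l:cfms}
Fix $\lambda\ge1$. Let $z\in\partial D$, $r>0$ and $x,y\in D$, with $|y-z|\le\lambda r$ and $\delta(y)\ge r/\lambda$. Then
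\begin{itemize}
\item[(a)] $\omega_y(B(z,r))\gtrsim1$;
\item[(b)] $\omega_x(B(z,r))\gtrsim r^{d-\alpha}G(x,y)$ if $|x-y|\ge r/\lambda$;
\item[(c)] $\omega_x(B(z,r))\lesssim r^{d-\alpha}G(x,y)$ if $|x-z|\ge4\lambda r$.
\end{itemize}
\end{lemma}
\pf (a) By (F) there is $y'\in D$ with $\delta(y')\asymp r$ and $B(y',M\delta(y'))\subset B(z,r)$. Apply Lemma \ref{l:bourgain} at $y'$, and then \eqref{e:H}.

(b) Let $K=\ol B(y,r/(4\lambda))$. By \eqref{e:H}, the strong Markov property and \eqref{e:Gup},
$$
r^dG(x,y)\lesssim\int_KG(x,y')\,dy'\lesssim r^\alpha\,\P_x(T_K<\zeta).
$$
By (a), $\omega_{y'}(B(z,r))\gtrsim1$ for $y'\in K$, so $\P_x(T_K<\zeta)\lesssim\omega_x(B(z,r))$.

(c) Put $m=r^{d-\alpha}G(x,y)$ and $p(s)=\P_x(T_{B(z,s)}<\zeta)$. By \eqref{e:weakH} for $G(x,\cdot)$ at $y$,
\begin{equation}\label{e:tail}
\int_DG(x,y')\,(1+|y'-z|/r)^{-d-\alpha}\,dy'\lesssim r^\alpha m .
\end{equation}
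Let $r\le s<t\le2r$, $\eta=(t-s)/2$, $T=T_{B(z,t)}$ and $\eps\in(0,1)$. If $T_{B(z,s)}<\zeta$, then $T<\zeta$ and one of the following happens.
\begin{itemize}
\item $Y$ jumps at time $T$ from $D\setminus B(z,t)$ into $B(z,t-\eta)$. Such a jump from $y'$ has length at least $|y'-z|\eta/t$. By the L\'evy system and \eqref{e:tail}, the probability is $\lesssim(r/\eta)^{d+\alpha}m$.
\item $Y$ leaves $B(Y_T,\eta)$ within time $\eps\eta^\alpha$ after $T$. By \eqref{e:exit}, the probability is $\lesssim\eps p(t)$.
\item $Y$ spends at least time $\eps\eta^\alpha$ in $B(z,3r)$ before $\zeta$. By \eqref{e:tail} and Markov's inequality, the probability is $\lesssim\eps^{-1}(r/\eta)^\alpha m$.
\end{itemize}
Fix $\eps$ small and put $s_i=(2-2^{-i})r$. We obtain $p(s_i)\le2^{-d-\alpha-1}p(s_{i+1})+C2^{i(d+\alpha)}m$. Since $p\le1$, iteration gives $\omega_x(B(z,r))\le p(r)\le2Cm$. \qed

Let $B_*=B(x_0,\delta(x_0)/4)$ and $g(y)=\int_{B_*}G(y,x)\,dx$. Then, for $z\in\partial D$, $r>0$ and $y\in D$,
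\begin{equation}\label{e:doubling}
\omega(B(z,2r))\lesssim\omega(B(z,r)),\qquad g(y)\asymp\delta(y)^{\alpha-d}\,\omega(B(y,2\delta(y))).
\end{equation}
For small $r$ and $\delta(y)$ this follows from (b), (c) and (F), because $g(y)\asymp G(x_0,y)$. Otherwise all the quantities are comparable to $1$, by (a) and \eqref{e:H}.

\section{A Wiener-type criterion in cones}\label{s:wiener}

Let $Q$ run through a Whitney decomposition of $D$ into closed cubes, so that $\ell_Q\le\dist(Q,\partial D)\le4\ell_Q$. For each $x$, only a bounded number of cubes satisfy $\dist(x,Q)<\ell_Q/2$. Fix $a\ge2$, let $z_Q$ be a boundary point nearest to $Q$, and put
$$
\Delta_Q=\{z\in\partial D:\ |x-z|<a\delta(x)\text{ for some }x\in Q\}.
$$
With $b=10a$ we have $\partial D\cap B(z_Q,\ell_Q)\subset\Delta_Q\subset B(z_Q,b\ell_Q)$. For a relatively closed $E\subset D$ define
$$
q_Q=\ell_Q^{\alpha-d}\cp(E\cap Q)\le1,\qquad S_a=\sum_Qq_Q\1_{\Delta_Q}.
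$$
Let $R_E$ be the event that $Y$ visits $E$ at times arbitrarily close to $\zeta$.

\begin{proposition}\label{p:wiener}
For every $x\in D$, the events $R_E$ and $\{S_a(Y_{\zeta-})=\infty\}$ coincide $\P_x$-a.s. If $x_0\notin E$, then $\P_{x_0}(T_E<\zeta)=1$ if and only if $S_a=\infty$ $\omega$-a.e.
\end{proposition}
\pf Let $H_Q=\{T_{E\cap Q}<\zeta\}$. By \eqref{e:hit},
\begin{equation}\label{e:HQ}
\P_x(H_Q)\asymp q_Q\,\ell_Q^{d-\alpha}G(x,y_Q)\asymp q_Q\,\P_x(T_Q<\zeta)\qquad\text{if }\dist(x,Q)\ge\ell_Q/2 .
\end{equation}

\emph{Convergence.} Let $F=\{S_a\le k\}$, $k\in\N$. By Lemma \ref{l:cfms}(a), $\omega_y(\Delta_Q)\ge2c_1$ for $y\in Q$. Call $Q$ good if $\omega_y(F)\ge1-c_1$ for some $y\in Q$. In that case $\omega_y(F\cap\Delta_Q)\gtrsim1$ for all $y\in Q$ by \eqref{e:H}, so $\P_x(T_Q<\zeta)\lesssim\omega_x(F\cap\Delta_Q)$. Hence
$$
\sum_{Q\text{ good}}\P_x(H_Q)\lesssim1+\int_FS_a\,d\omega_x<\infty ,
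$$
and a.s. $H_Q$ occurs for only finitely many good cubes. On $\{Y_{\zeta-}\in F\}$ the process eventually visits only good cubes, by \eqref{e:levy}, and it eventually stays out of any finite union of cubes. So $R_E$ fails a.s. on this event. Now let $k\to\infty$.

\emph{Divergence.} Let $F=\{S_a=\infty\}$. We claim that, uniformly in $x\in D$,
\begin{equation}\label{e:claim}
\P_x(T_E<\zeta)\gtrsim\omega_x(F).
\end{equation}
List the cubes with $\ell_Q\le\delta(x)/(36b^2)$ in order of nonincreasing size. Go through the list, and add a cube to a family $\QQ$ whenever doing so keeps $\sum_{Q\in\QQ}q_Q\1_{\Delta_Q}\le2$ everywhere. If $z\in F$, then some cube $Q'$ with $z\in\Delta_{Q'}$ is rejected. So the cubes selected before $Q'$ contribute more than $1$ at some point of $\Delta_{Q'}$. They are at least as large as $Q'$, and therefore
$$
\sum_{Q\in\QQ}q_Q\1_{B(z_Q,3b\ell_Q)}\ge\1_F .
$$
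Let $N=\sum_{Q\in\QQ}\1_{H_Q}$. By \eqref{e:HQ} and parts (c) and (b) of Lemma \ref{l:cfms},
$$
\E_xN\gtrsim\omega_x(F),\qquad \E_yN\lesssim1+\sum_{Q\in\QQ}q_Q\,\omega_y(\Delta_Q)\le3\quad\text{for all }y\in D .
$$
Order each pair of cubes by the times $T_{E\cap Q}$ and use the strong Markov property at the earlier time. Only boundedly many cubes are hit at the same instant, so $\E_xN^2\le2(C+\sup_y\E_yN)\,\E_xN$. The Cauchy--Schwarz inequality gives $\P_x(N\ge1)\gtrsim\E_xN$, which proves \eqref{e:claim}.

Let $V_k$ be the event that $Y$ visits $E$ during $(\tau_k,\zeta)$. By \eqref{e:claim}, $\P_x(V_k\mid\FF_{\tau_n})\ge c_2\,\omega_{Y_{\tau_n}}(F)$ for $n\ge k$. Letting $n\to\infty$ gives $\1_{V_k}\ge c_2\1_F(Y_{\zeta-})$ a.s. Thus $R_E=\bigcap_kV_k$ occurs a.s. on $\{Y_{\zeta-}\in F\}$.

\emph{Avoidability.} It remains to show that $\P_{x_0}(R_E)<1$ implies $\P_{x_0}(T_E<\zeta)<1$. The function $u(x)=\P_x(Y_t\notin E\text{ for all }t\in[0,\zeta))$ is harmonic in $D\setminus E$. If $\P_{x_0}(R_E)<1$, then $\E_{x_0}[u(Y_t);t<\zeta]>0$ for some rational $t>0$. Since $Y_t$ has a density, $|\{u>0\}|>0$. By \eqref{e:weakH}, $u(x_0)>0$. \qed

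\section{Capacity of unions of balls}\label{s:cap}

For a Whitney cube $Q$, let $A_Q$ be the union of the bubbles with center in $Q$, and let $Q^+=\bigcup_{x\in Q}\ol B(x,\delta(x)/2)$.

\begin{lemma}\label{l:greedy}
For every Whitney cube $Q$,
$$
\sum_{n\in I,\ x_n\in Q}r_n^{d-\alpha}\ \lesssim\ \cp A_Q\ \lesssim\sum_{n\in I,\ x_n\in Q^+}r_n^{d-\alpha}.
$$
If \eqref{e:sep} holds and $\beta$ is large enough, then $I=\N$.
\end{lemma}
\pf Let $\nu_m$ be the uniform measure of mass $r_m^{d-\alpha}$ on the $m$-th bubble, and let $k_{mn}=(r_m+r_n+|x_m-x_n|)^{\alpha-d}$. We have $U\nu_m(x)\asymp r_m^{d-\alpha}(r_m+|x-x_m|)^{\alpha-d}$. Hence
\begin{equation}\label{e:kmn}
U\nu_m\gtrsim r_m^{d-\alpha}k_{mn}\ \text{ on }\ol B(x_n,r_n),\qquad \int U\nu_m\,d\nu_n\lesssim r_m^{d-\alpha}r_n^{d-\alpha}k_{mn};
\end{equation}
for the second bound one may assume by symmetry that $r_m\ge r_n$.

Split $Q$ into $2^d$ congruent cubes and let $Q'$ be one of them. Any two centers in $Q'$ satisfy $|x_m-x_n|\le\delta(x_n)/2$. Let $\mu$ be the sum of the $\nu_n$ with $n\in I$ and $x_n\in Q'$. Summing over these indices, \eqref{e:kmn} and \eqref{e:rule} give
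$$
\int U\mu\,d\mu\lesssim\sum_nr_n^{d-\alpha}\sum_{m\le n}r_m^{d-\alpha}k_{mn}\le(1+\beta)\|\mu\| .
$$
So $\|\mu\|\lesssim\cp A_Q$ by \eqref{e:cap}, which proves the first inequality.

Next let $\nu$ be the sum of the $\nu_m$ with $m\in I$ and $x_m\in Q^+$, and let $x_n\in Q$. If $n\in I$, then $U\nu\ge U\nu_n\gtrsim1$ on the $n$-th bubble. If $n\notin I$, then $U\nu\gtrsim\beta$ there, by \eqref{e:rule} and \eqref{e:kmn}. The second inequality follows from \eqref{e:cap}.

For the last claim we enlarge the balls as in \cite{AB}. Under \eqref{e:sep} there is $c>0$ such that $\eta_m=c\,r_m^{1-\alpha/d}\delta(x_m)^{\alpha/d}\le|x_m-x_j|/2$ for all $j\ne m$. The balls $B(x_m,\eta_m)$ are disjoint. Those that occur in \eqref{e:rule} lie in $B(x_n,\delta(x_n))$ and have volume comparable to $r_m^{d-\alpha}\delta(x_n)^\alpha$. So the sum in \eqref{e:rule} is at most $C\delta(x_n)^{-\alpha}\int_{B(x_n,\delta(x_n))}|y-x_n|^{\alpha-d}dy$, a constant independent of $n$ and $\beta$. \qed

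Write $\delta_n=\delta(x_n)$, $c_n=(r_n/\delta_n)^{d-\alpha}$ and $\Sigma_a=\sum_{n\in I}c_n\1_{B(x_n,a\delta_n)}$ on $\partial D$, so that $\Sigma=\Sigma_2$. If $A_Q$ or $Q^+$ meets a Whitney cube $Q'$, then $\ell_{Q'}\asymp\ell_Q$ and $\dist(Q,Q')\lesssim\ell_Q$. Take $E=A$ in Section \ref{s:wiener}. Lemma \ref{l:greedy} and the subadditivity of capacity show that, for a sufficiently large $a$,
\begin{equation}\label{e:compare}
\Sigma\lesssim S_a,\qquad S_2\lesssim\Sigma_a,\qquad\text{and}\qquad\sum_{n\in I,\ x_n\in Q}c_n\lesssim1\ \text{ for all }Q .
\end{equation}
A classical density argument removes the dependence on $a$.

\begin{lemma}\label{l:density}
Let $\nu$ be a finite doubling measure on $\partial D$ and let $a\ge2$. Up to a $\nu$-null set, $\{\Sigma<\infty\}$ is a countable union of compact sets $F$ such that
\begin{equation}\label{e:saw}
\sum_{n\in I,\ \dist(x_n,F)<a\delta_n}c_n\,\nu(B(x_n,a\delta_n))<\infty .
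\end{equation}
In particular, $\{\Sigma_a<\infty\}=\{\Sigma<\infty\}$ up to a $\nu$-null set.
\end{lemma}
\pf By doubling, there is $\eps>0$ with $\nu(B(x_n,2\delta_n))\ge2\eps\,\nu(B(z,2a\delta_n))$ whenever $z\in\partial D$ and $|x_n-z|<a\delta_n$. Let $H=\{\Sigma\le k\}$, $k\in\N$. By the differentiation theorem, $H$ is up to a null set a countable union of compact sets $F$ such that $\nu(B(z,r)\setminus H)\le\eps\,\nu(B(z,r))$ for all $z\in F$ and all $r$ below some $r_F>0$. For all but finitely many $n$ in \eqref{e:saw} we then have $\nu(H\cap B(x_n,2\delta_n))\ge\eps\,\nu(B(x_n,a\delta_n))$. Since $\int_H\Sigma\,d\nu<\infty$, this gives \eqref{e:saw}. The sum in \eqref{e:saw} dominates $\int_F\Sigma_a\,d\nu$, which proves the last claim. \qed

\section{An almost harmonic function}\label{s:h}

In this section and the next, the assumptions of Theorem \ref{t:1} are in force. Ahlfors regularity gives
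\begin{equation}\label{e:layer}
|\{x\in B(z,r):\delta(x)<t\}|\lesssim tr^{d-1},\qquad z\in\partial D,\quad 0<t\le r .
\end{equation}
For open $\Omega$ and $x\in\Omega$ put $L_\Omega u(x)=\mathrm{p.v.}\int_\Omega(u(y)-u(x))J(x,y)\,dy$, and let $L=L_D$.

For $k\ge0$ let $\BB_k$ be the family of balls of radius $2^{-k}$ centered at the points of a maximal $2^{-k}$-separated subset of $\partial D$, and let $\BB=\bigcup_k\BB_k$. We write $B=B(z_B,r_B)$, or $B=B(z,r)$ when only one ball is under discussion. Two balls of $\BB$ are \emph{neighbors} if $1/4\le r_B/r_{B'}\le4$ and $4B\cap4B'\ne\emptyset$. In that case $B'\subset24B$ and $50B\subset300B'$. A \emph{$B$-bump} is a function $\Psi\in C_c^2(3B)$ with $|\nabla^j\Psi|\le r^{-j}$ for $j=0,1,2$. It need not vanish on $\partial D$.

Choose smooth $\psi_B\ge0$, each a bounded multiple of a $B$-bump, such that $\xi_k=\sum_{B\in\BB_k}\psi_B$ is at most $1$, and equals $1$ on $\{\delta\le\frac32\,2^{-k}\}$. Then $\xi_k\xi_{k+1}=\xi_{k+1}$. For $B\in\BB_k$ put $\varphi_B=\psi_B(1-\xi_{k+1})$. This function is supported in $3B\cap\{\delta\ge\frac34r\}$, and $\sum_{B\in\BB_k}\varphi_B=\xi_k-\xi_{k+1}$. Hence $\sum_{B\in\BB}\varphi_B=1$ on $D$.

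A family $(\gamma_B)_{B\in\BB}$ of nonnegative numbers is a \emph{Carleson family} if
$$
\sum_{B\subset B(z,R)}\gamma_B^2\,r_B^{d-1}\lesssim R^{d-1},\qquad z\in\partial D,\quad R>0 .
$$
Such a family is bounded. The goal of this section is the following result.

\begin{proposition}\label{p:h}
There are a function $h\in C^\infty(D)$ with $h\asymp\delta^{\alpha-1}$ and a Carleson family $\gamma$ such that for every $B\in\BB$:
\begin{itemize}
\item[(a)] $|Lh|\le\gamma_B/r_B$ on $D\cap\supp\varphi_B$;
\item[(b)] the functional $\TT(\Psi)=\int_Dh\,L\Psi\,dx-\int\Psi\,d\sigma$ satisfies $|\TT(\Psi)|\le\gamma_Br_B^{d-1}$ for all $B$-bumps $\Psi$.
\end{itemize}
\end{proposition}

Put $\eps=(\alpha-1)/2$. For fixed $K\geq1$ let $m(B,B')=(r_B/r_{B'})^\eps\wedge(r_{B'}/r_B)^d$ if $KB\cap KB'\neq\emptyset$, and $m(B,B')=0$ otherwise. If $\gamma$ is a Carleson family, then so is
\begin{equation}\label{e:schur}
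r_B^\eps+\sum_{B'}m(B,B')\gamma_{B'} .
\end{equation}
Indeed, counting balls gives $\sum_{B'}m(B,B')\lesssim1$ and $\sum_Bm(B,B')r_B^{d-1}\lesssim r_{B'}^{d-1}$. So the terms with $r_{B'}\le R$ are handled by the Cauchy--Schwarz inequality. The other terms add up to $O((r_B/R)^\eps)$, which is summable over generations.

From now on $\gamma$ denotes a Carleson family that we enlarge finitely many times without comment, by \eqref{e:schur} and by constant factors. In particular $\gamma_B\ge r_B^\eps$, and the new $\gamma_B$ dominates the old values at the neighbors of $B$. For $B\in\BB_k$ choose \emph{ancestors} $B^i\in\BB_{k-i}$ containing $z_B$, for $0\le i\le k$, with $B^0=B$. Consecutive ancestors are neighbors, and the old $\sum_{i\le j}\gamma_{B^i}$ is at most the new $2^{j\eps}\gamma_B$.

We start with the flat case, which is known (see \cite[Section 5]{BBC} for the harmonicity).

\begin{lemma}\label{l:flat}
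Let $p$ be affine with $|\nabla p|=1$, and let $\Omega$ be $\{p>0\}$ or $\{p\ne0\}$. Then $L_\Omega|p|^{\alpha-1}=0$ in $\Omega$. There is $k_\Omega>0$, depending only on $d$, $\alpha$ and the type of $\Omega$, such that
$$
k_\Omega\int_\Omega|p|^{\alpha-1}L_\Omega\Psi\,dx=\int_{\{p=0\}}\Psi\,d\HH^{d-1},\qquad\Psi\in C_c^2(\R^d).
$$
\end{lemma}
\pf Integrating out the tangential variables reduces both claims to $d=1$ and $p(t)=t$. The substitution $t\mapsto1/t$ changes the sign of $\mathrm{p.v.}\int(|t|^{\alpha-1}-1)|t-1|^{-1-\alpha}dt$ over either half-line. So both integrals vanish, and scaling gives the first claim.

The functional $F(\Psi)=\int_\Omega|t|^{\alpha-1}L_\Omega\Psi\,dt$ is dilation invariant, and $|F(\Psi)|\lesssim\|\Psi\|_{C^2}$ if $\supp\Psi\subset[-1,1]$. By symmetry and the first claim, $F(\Psi)=0$ if $\Psi$ vanishes near $0$. Let $\chi\in C_c^\infty(-1,1)$ be even, nonincreasing in $|t|$, and equal to $1$ near $0$. If $\Psi(0)=0$, then $F(\Psi)=F(\Psi\chi(\cdot/s))=F(\Psi(s\,\cdot)\chi)\to0$ as $s\to0$. Hence $F(\Psi)=F(\chi)\Psi(0)$ in general. Finally,
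$F(\chi)=-\frac12\int_\Omega\int_\Omega(|t|^{\alpha-1}-|s|^{\alpha-1})(\chi(t)-\chi(s))J(s,t)\,ds\,dt>0$. \qed

A \emph{model} for $B\in\BB$ consists of $p_B$ and $\Omega_B$ as in Lemma \ref{l:flat}, such that the plane $P_B=\{p_B=0\}$ meets $B$, together with a number $\theta_B\asymp1$. We put
$$
\mu_B=\theta_B\HH^{d-1}|_{P_B},\qquad\rho_B=(k_{\Omega_B}\theta_B)^{1/(\alpha-1)}|p_B|,\qquad h_B=\rho_B^{\alpha-1},
$$
$$
v_B=h_B(x)\ \mathrm{p.v.}\!\int_{\Omega_B}(y-x)J(x,y)\,dy,\qquad x\in\Omega_B .
$$
The last integral converges at infinity because $\alpha>1$. By scaling and symmetry, $v_B$ does not depend on $x$. It is a fixed multiple of $\theta_B\nabla p_B$ if $\Omega_B$ is a half-space, and $0$ otherwise. For any ball $B$ of radius $r$ let
$$
d_B(\mu,\nu)=r^{-d}\sup\Big\{\Big|\int f\,d(\mu-\nu)\Big|:\ \mathrm{Lip}(f)\le1,\ f=0\text{ off }B\Big\}.
$$
Tolsa's theorem \cite[Theorem 1.2]{Tol}, restated for balls instead of dyadic cubes, says that for a uniformly rectifiable boundary the numbers $\min_{\theta,P}d_{300B}(\sigma,\theta\HH^{d-1}|_P)$ form a Carleson family. The minimum is over $\theta\ge0$ and hyperplanes $P$. This is our only use of rectifiability.

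\begin{lemma}\label{l:models}
The models can be chosen so that for all $B=B(z,r)\in\BB$, all $\lambda\ge1$ and all neighbors $B'$ of $B$,
\begin{gather}
d_{\lambda B}(\sigma,\mu_B)+(\lambda r)^{-d}\,|(D\triangle\Omega_B)\cap\lambda B|\le\lambda^\eps\gamma_B,\label{e:mod1}\\
|v_B-v_{B'}|\le\gamma_B,\qquad|\rho_B(x)-\rho_{B'}(x)|\le\gamma_B(r+|x-z|),\quad x\in\R^d .\label{e:mod2}
\end{gather}
\end{lemma}
\pf \emph{The measures} (compare \cite[Section 3]{Tol}). Let $\mu_B$ be a minimizer in Tolsa's theorem. If the minimum is small, testing with $(r-|x-z|)^+$ and $(3r-|x-z|)^+$ shows that $P_B$ meets $B$ and $\theta_B\asymp1$. Otherwise take $\theta_B=1$ and any plane through $z$. In both cases $d_{300B}(\sigma,\mu_B)\le\gamma_B$, so $d_{50B}(\mu_B,\mu_{B'})\le\gamma_B$ for neighbors.

Let $\chi$ be a cutoff in $50B$ that equals $1$ on $30B$. Testing with $\chi|p_{B'}|$ gives $\int_{30B}|p_{B'}|\,d\mu_B\le\gamma_Br^d$. As $p_{B'}$ is affine, its values on $P_B\cap2B$ are $O(\gamma_Br)$ and its gradient along $P_B$ is $O(\gamma_B)$. Thus, for one choice of sign,
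\begin{equation}\label{e:planes}
|p_B(x)\mp p_{B'}(x)|\le\gamma_B(r+|x-z|),\qquad x\in\R^d .
\end{equation}
So an isometry moving each $x$ by $O(\gamma_B(r+|x-z|))$ maps $P_B$ onto $P_{B'}$. Testing with $\chi$ now gives $|\theta_B-\theta_{B'}|\le\gamma_B$, and consequently $d_{\lambda B}(\mu_B,\mu_{B'})\le\gamma_B$ for all $\lambda\ge1$. If $\lambda r\le1$ and $2^{j-1}<\lambda\le2^j$, summing along the ancestors gives $d_{\lambda B}(\sigma,\mu_B)\lesssim\sum_{i\le j}\gamma_{B^i}$. This bounds the first term in \eqref{e:mod1}. If $\lambda r>1$, the bound is trivial because $\gamma_B\ge r^\eps$.

\emph{The sets.} Suppose that $\lambda\ge2$ and $\lambda^\eps\gamma_B$ is small, so that $\lambda r\le1$. By what we have proved, $\int_{5\lambda B}|p_B|\,d\sigma\lesssim\lambda^\eps\gamma_B(\lambda r)^d$. By Ahlfors regularity, $|p_B|<\lambda r$ on $\partial D\cap4\lambda B$. Let $\pi$ be the orthogonal projection onto $P_B$, and consider the cylinder
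$$
Z=\{x:\ \pi x\in\pi(\lambda B),\ |p_B(x)|<2\lambda r\},\qquad\lambda B\subset Z\subset4\lambda B .
$$
Each end $Z\cap\{\pm p_B>\lambda r\}$ misses $\partial D$, so it lies in $D$ or is disjoint from $D$. Let $\Omega^\lambda$ be the union of those half-spaces $\{\pm p_B>0\}$ whose end lies in $D$. If $x\in Z\setminus P_B$ belongs to $D\triangle\Omega^\lambda$, then the normal segment from $x$ to the end on its side meets $\partial D$, at a point $z'$ with $\pi z'=\pi x$ and $|p_B(z')|\ge|p_B(x)|$. Since $\pi$ does not increase $\HH^{d-1}$,
$$
|(D\triangle\Omega^\lambda)\cap Z|\le2\int_0^\infty\sigma(Z\cap\{|p_B|\ge t\})\,dt=2\int_Z|p_B|\,d\sigma\lesssim\lambda^\eps\gamma_B(\lambda r)^d .
$$
Each side of $P_B$ occupies a fixed proportion of $\lambda B$. Hence $\Omega^2=\Omega^4=\dots=\Omega^{2^j}$ as long as $2^{j\eps}\gamma_B$ is small, and this set is nonempty by (F). Call it $\Omega_B$, changing the sign of $p_B$ if necessary. If $\gamma_B$ is not small, let $\Omega_B=\{p_B>0\}$. This proves \eqref{e:mod1}, which is trivial when $\lambda^\eps\gamma_B\gtrsim1$.

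Likewise, \eqref{e:mod2} is trivial unless $\gamma_B$ is small. In that case \eqref{e:mod1} shows that $\Omega_B\triangle\Omega_{B'}$ occupies a small proportion of $30B$. So the two sets have the same type, and if they are half-spaces then \eqref{e:planes} holds for $p_B-p_{B'}$. Together with $|\theta_B-\theta_{B'}|\le\gamma_B$, this gives \eqref{e:mod2}. \qed

\noindent\emph{Proof of Proposition \ref{p:h}.}
Let $\wt\rho_B=\rho_B$ if $|p_B|\ge r/4$ on $4B\cap\{\delta\ge r/2\}$, and let $\wt\rho_B\equiv r$ otherwise. In the second case $P_B\cap5B$ contains a point with $\delta>r/4$, so $\gamma_B\gtrsim1$ by \eqref{e:mod1}. On $D$ define
$$
\rho=\sum_{B\in\BB}\varphi_B\wt\rho_B,\qquad h=\rho^{\alpha-1},\qquad X(x)=h(x)\ \mathrm{p.v.}\!\int_D(y-x)J(x,y)\,dy .
$$
Then $\rho\asymp\delta$ and $|\nabla^j\rho|\lesssim\delta^{1-j}$ for $j\le2$. Hence $|Lh|\lesssim1/\delta$ and $|X|\lesssim1$.

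\emph{Step 1: pointwise comparison.} Let $x\in D\cap\supp\varphi_B$ and $O=B(x,r/8)$. Suppose first that $\gamma_B$ is small. Every $B'$ for which $\supp\varphi_{B'}$ meets $O$ is a neighbor of $B$, so $\wt\rho_{B'}=\rho_{B'}$. The ball $O\subset D$ misses $P_B$, so $O\subset\Omega_B$ by \eqref{e:mod1}. For $y\in O\cap\supp\varphi_{B'}$, the function $\rho_{B'}-\rho_B$ is affine on $B(y,r/16)$, and it is $O(\gamma_Br)$ there by \eqref{e:mod2}. Since $\rho-\rho_B=\sum_{B'}\varphi_{B'}(\rho_{B'}-\rho_B)$ and $\rho\asymp\rho_B\asymp r$ on $O$, we get
\begin{equation}\label{e:C2}
|\nabla^j(h-h_B)|\le\gamma_Br^{\alpha-1-j}\quad\text{on }O,\qquad j=0,1,2 .
\end{equation}
Summing \eqref{e:mod1} over dyadic annuli gives
$$
\int_{(D\triangle\Omega_B)\setminus O}|y-x|J(x,y)\,dy\lesssim\gamma_Br^{1-\alpha}\sum_{j\ge0}2^{j(\eps+1-\alpha)}\lesssim\gamma_Br^{1-\alpha}.
$$
The principal value of $\int_O(y-x)J(x,y)\,dy$ is zero. Therefore
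\begin{equation}\label{e:point}
|\rho-\rho_B|\le\gamma_Br,\qquad|X-v_B|\le\gamma_B\qquad\text{on }D\cap\supp\varphi_B .
\end{equation}
If $\gamma_B$ is not small, \eqref{e:point} is trivial.

\emph{Step 2: comparison in $L^1$.} Let $x\in D\cap4B$ and choose $B''$ with $\varphi_{B''}(x)>0$. Then $r_{B''}\le4r$. We can join $B$ to $B''$ by a chain of consecutive neighbors $B'$ with $r_{B'}\le4r$ and $x\in4B'$, using one ball from each intermediate generation. By \eqref{e:mod2} and \eqref{e:point},
$$
|\rho(x)-\rho_B(x)|\lesssim\sum_{r_{B'}\le4r}\gamma_{B'}r_{B'}\1_{4B'}(x),\qquad|X(x)-v_B|\lesssim\sum_{r_{B'}\le4r}\gamma_{B'}\1_{4B'}(x).
$$
We have $|s^{\alpha-1}-t^{\alpha-1}|\le s^{\alpha-2}|s-t|$ for $s>0$, $t\ge0$, and $\int_{4B'}\delta^{\alpha-2}\lesssim r_{B'}^{d+\alpha-2}$ by \eqref{e:layer}. Integrating and using \eqref{e:schur}, we obtain
\begin{equation}\label{e:L1a}
\int_{D\cap4B}|h-h_B|\le\gamma_Br^{d+\alpha-1},\qquad\int_{D\cap4B}|X-v_B|\le\gamma_Br^d .
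\end{equation}
Let $\lambda r\le1$ and $2^{j-1}<\lambda\le2^j$. Then $\lambda B\subset4B^j$, and $|\rho_{B^j}-\rho_B|\lesssim\lambda r\sum_{i\le j}\gamma_{B^i}$ on $\lambda B$. Also $\int_{\lambda B}\rho_B^{\alpha-2}\lesssim(\lambda r)^{d+\alpha-2}$. Combining these facts with \eqref{e:L1a} for $B^j$ and $B$, and with \eqref{e:mod1}, gives
\begin{equation}\label{e:L1}
\int_{\lambda B}|h\1_D-h_B\1_{\Omega_B}|\le\lambda^\eps\gamma_B(\lambda r)^{d+\alpha-1},\qquad\int_{4B}|X\1_D-v_B\1_{\Omega_B}|\le\gamma_Br^d .
\end{equation}
The first bound is trivial if $\lambda r>1$, so it holds for all $\lambda\ge1$.

\emph{Step 3: proof of {\rm(a)}.} We may assume that $\gamma_B$ is small. With $x$ and $O$ as in Step 1, Lemma \ref{l:flat} gives $Lh(x)=Lh(x)-L_{\Omega_B}h_B(x)$. By \eqref{e:C2} and Taylor's formula, the integrals over $O$ differ by $O(\gamma_B/r)$. The integrals over its complement differ by at most
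$$
\int_{\R^d\setminus O}\Big(|h\1_D-h_B\1_{\Omega_B}|(y)+|h(x)-h_B(x)|+h(x)\1_{D\triangle\Omega_B}(y)\Big)J(x,y)\,dy .
$$
This is $O(\gamma_B/r)$ by \eqref{e:L1}, \eqref{e:C2} and \eqref{e:mod1}, summed over dyadic annuli.

\emph{Step 4: proof of {\rm(b)}.} Put $R(x,y)=\big(\Psi(y)-\Psi(x)-\nabla\Psi(x)\cdot(y-x)\big)J(x,y)$. Then
$$
\int_Dh\,L\Psi=\int_DX\cdot\nabla\Psi+\int_D\int_Dh(x)R(x,y)\,dy\,dx .
$$
By Lemma \ref{l:flat}, the same expression with $\Omega_B,h_B,v_B$ in place of $D,h,X$ equals $\int\Psi\,d\mu_B$. By \eqref{e:mod1}, this is $\int\Psi\,d\sigma+O(\gamma_Br^{d-1})$. By \eqref{e:L1}, the two single integrals differ by $O(\gamma_Br^{d-1})$. The two double integrals differ by at most
\begin{equation}\label{e:double}
\int|h\1_D-h_B\1_{\Omega_B}|(x)\int|R(x,y)|\,dy\,dx+\int_{D\triangle\Omega_B}\int h_B(x)|R(x,y)|\,dx\,dy .
\end{equation}
With $s=|x-y|$ we have $|R|\lesssim\min(s^2/r^2,s/r)\,s^{-d-\alpha}$. If $x\notin4B$, then also $|R|\lesssim\1_{3B}(y)|x-z|^{-d-\alpha}$. Hence
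$$
\int|R|\,dy\lesssim r^{-\alpha}\Big(1+\frac{|x-z|}r\Big)^{-d-\alpha},\qquad\int h_B(x)|R|\,dx\lesssim r^{-1}\Big(1+\frac{|y-z|}r\Big)^{1-d-\alpha}.
$$
By \eqref{e:L1} and \eqref{e:mod1}, the quantity \eqref{e:double} is at most $C\gamma_Br^{d-1}\sum_{j\ge0}(2^{j(\eps-1)}+2^{j(\eps+1-\alpha)})$, and this series converges. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:t3}

Let $g$ be as in \eqref{e:doubling}, let $h$, $\gamma$ and $\TT$ be as in Proposition \ref{p:h}, and put $w=\log(g/h)$. Then
\begin{equation}\label{e:w}
w(x)=\log\frac{\omega(B(x,2\delta(x)))}{\delta(x)^{d-1}}+O(1).
\end{equation}
For $B=B(z,r)\in\BB$ let $U_B=\{x\in D\cap5B:\delta(x)\ge\kappa r/4\}$. These sets have bounded overlap, $|U_B|\asymp r^d$, and $U_B\supset D\cap\supp\varphi_B$. Let $w_B$ and $o_B^2$ be the mean and the variance of $w$ over $U_B$. By \eqref{e:w} and the doubling of $\omega$,
\begin{equation}\label{e:log}
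|w(x)-w_B|\lesssim1+\Big|\log\frac{\delta(x)}r\Big|+\log\Big(1+\frac{|x-z|}r\Big),\qquad x\in D .
\end{equation}
In particular $o_B\lesssim1$, and $|w_B-w_{B'}|\lesssim1$ for neighbors. If $B\in\BB_k$, $B'\in\BB_{k+1}$ and $3B\cap3B'\neq\emptyset$, then $|U_B\cap U_{B'}|\gtrsim r^d$ by (F) applied to $B'$. Hence
\begin{equation}\label{e:osc}
|w_B-w_{B'}|\lesssim o_B+o_{B'} .
\end{equation}
If $\Psi$ is a $B$-bump, then $|L\Psi|\lesssim r^{-1}\delta^{1-\alpha}$ on $D\cap4B$, and $|L\Psi(x)|\lesssim r^d|x-z|^{-d-\alpha}$ elsewhere. So $h|L\Psi|\lesssim r^{-1}(1+|x-z|/r)^{-d-1}$. By \eqref{e:log} and \eqref{e:layer},
\begin{equation}\label{e:crude}
\int_Dh\,|L\Psi|\,(1+|w-w_B|)\,dx\lesssim r^{d-1}.
\end{equation}

Fix $z_0\in\partial D$, $R=2^{-m}\le1$, and $B_0\in\BB_m$ containing $z_0$. Multiply $g$ by a positive constant so that $w_{B_0}=0$. This does not affect \eqref{e:log}--\eqref{e:crude}. Let $\chi\in C_c^\infty(B(z_0,R))$ be a bounded multiple of a $B_0$-bump with $0\le\chi\le1$ and $\chi=1$ on $B(z_0,R/2)$. Fix $N>m$ and put $\eta=\chi(1-\xi_N)$. Its restriction to $D$ belongs to $C_c^\infty(D)$. For $m\le k\le N$ define the smooth functions
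$$
W_k=\sum_{j=m}^{k-1}\sum_{B\in\BB_j}w_B\varphi_B+\sum_{B\in\BB_k}w_B\psi_B,\qquad W=W_N .
$$
The cutoffs in each $W_k$ add up to $\xi_m$, which equals $1$ on $\supp\chi$. We will show that, uniformly in $z_0$, $m$ and $N$,
\begin{equation}\label{e:goal}
\int\chi W\,d\sigma\ge-CR^{d-1}.
\end{equation}
Let $\BB^*$ consist of the balls of generations $m,\dots,N$ for which $3B$ meets $B(z_0,R)$. In each generation of $\BB^*$ we have $\sum r_B^{d-1}\lesssim R^{d-1}$. Put
$$
\chi_B=\chi(z_B)+r_B/R,\qquad\Theta=\sum_{B\in\BB^*}\chi_B\,o_B^2\,r_B^{d-1}<\infty .
$$
Note that $\chi\lesssim\chi_B$ on $5B$, and that $\chi_B\asymp\chi_{B'}$ for neighbors.

\medskip
\emph{Step 1: a logarithmic energy inequality.} Let $\Phi(t)=e^t-1-t\ge0$ and
$$
\Xi(x)=\int_Dh(y)\,\Phi(w(y)-w(x))J(x,y)\,dy .
$$
The bounded function $g$ belongs to $\FF$ and is bounded below on $D\cap\supp\eta$. So $u=\eta h/g\in\FF$, and $\EE(g,u)$ is a positive multiple of $\int_{B_*}u\ge0$. Let a subscript $s$ indicate that $J$ is replaced by $J\1_{\{|x-y|>s\}}$. Since $h(x)g(y)/g(x)=h(y)e^{w(y)-w(x)}$,
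$$
\frac hg\,L_sg=\Xi_s+L_s\big(h(1+w)\big)-w\,L_sh .
$$
Multiply by $\eta$ and integrate. As $hw$ is bounded and $L_s$ is symmetric,
$$
\int_D\eta\,\Xi_s=-\EE_s(g,u)-\int_Dh(1+w)L_s\eta+\int_D\eta w\,L_sh .
$$
Let $s\to0$, using monotone convergence on the left and dominated convergence on the right. The same truncation shows that $\int_D\eta W\,Lh=\int_Dh\,L(\eta W)$. We obtain
\begin{equation}\label{e:energy}
\int_D\eta\,\Xi\le\int_D\eta\,(w-W)Lh+\Lambda(\eta),\qquad\Lambda(\Psi):=\int_Dh\,\big[L(\Psi W)-(1+w)L\Psi\big].
\end{equation}

\emph{Step 2: the left side of \eqref{e:energy}.} The oscillation of $w$ on $U_B$ is bounded, and $\Phi(t)\gtrsim t^2$ for bounded $t$. So for $x\in U_B$,
$$
\Xi(x)\gtrsim r_B^{-d-1}\int_{U_B}(w(y)-w(x))^2\,dy\gtrsim o_B^2/r_B .
$$
Except for $B$ in a bounded number of generations next to the $N$-th, we have $\eta=\chi\ge\chi_B-Cr_B/R$ on $U_B$. The exceptional generations contribute $O(R^{d-1})$ to $\Theta$, and $\sum_{B\in\BB^*}r_B^d/R\lesssim R^{d-1}$. By bounded overlap,
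\begin{equation}\label{e:lower}
\Theta\lesssim\int_D\eta\,\Xi+R^{d-1}.
\end{equation}

\emph{Step 3: the right side of \eqref{e:energy}.} By the Cauchy--Schwarz inequality and the Carleson property,
$$
\Theta':=\sum_{B\in\BB^*}\chi_B\,\gamma_B\,o_B\,r_B^{d-1}\lesssim(R^{d-1}\Theta)^{1/2}.
$$
On $D\cap\supp\chi$, the function $w-W$ is the sum of the terms $\varphi_B(w-w_B)$ of generations $m,\dots,N-1$ and the terms $\psi_B(w-w_B)$ of generation $N$. For terms of the first kind, Proposition \ref{p:h}(a) gives $\int_D\eta\varphi_B|w-w_B||Lh|\lesssim\chi_B\gamma_Bo_Br_B^{d-1}$. For terms of the second kind, $\delta\asymp r_B$ on $\supp(\eta\psi_B)$, so each contributes $O(r_B^{d-1})$. Thus
\begin{equation}\label{e:r1}
\int_D\eta\,|w-W||Lh|\lesssim\Theta'+R^{d-1}.
\end{equation}

Next, $\Lambda(\eta)=\Lambda(\chi)-\sum_{B\in\BB_N}\Lambda(\chi\psi_B)$. For $B\in\BB_N$,
$$
\Lambda(\chi\psi_B)=\int_Dh\,L\big(\chi\psi_B(W-w_B)\big)-\int_Dh\,(1+w-w_B)L(\chi\psi_B).
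$$
On $\supp\psi_B$ only neighbors of $B$ of generations $N-1$ and $N$ contribute to $W$. So $\chi\psi_B(W-w_B)$ is a bounded multiple of a $B$-bump, and \eqref{e:crude} gives $|\Lambda(\chi\psi_B)|\lesssim r_B^{d-1}$. Also $\int_Dh(1+w)L\chi=O(R^{d-1})$ by \eqref{e:crude} for $B_0$. Hence
\begin{equation}\label{e:r2}
\Lambda(\eta)=\int\chi W\,d\sigma+\TT(\chi W)+O(R^{d-1}).
\end{equation}

To estimate $\TT(\chi W)$ we telescope. Since $\xi_k=1$ on $\supp\xi_{k+1}$,
$$
W_{k+1}-W_k=\xi_k\sum_{B'\in\BB_{k+1}}w_{B'}\psi_{B'}-\xi_{k+1}\sum_{B\in\BB_k}w_B\psi_B=\sum_{B\in\BB_k}\sum_{B'\in\BB_{k+1}}(w_{B'}-w_B)\psi_B\psi_{B'} .
$$
The function $\chi\psi_B\psi_{B'}$ is $O(\chi_B)$ times a $B$-bump, and $\chi W_m$ is a bounded multiple of a $B_0$-bump. Proposition \ref{p:h}(b) and \eqref{e:osc} give
\begin{equation}\label{e:r3}
|\TT(\chi W)|\lesssim\Theta'+R^{d-1}.
\end{equation}
Combining \eqref{e:energy}--\eqref{e:r3}, we arrive at
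$$
c\,\Theta\le\int\chi W\,d\sigma+C(R^{d-1}\Theta)^{1/2}+CR^{d-1}.
$$
Since $\Theta<\infty$, Young's inequality yields \eqref{e:goal}.

\medskip
\emph{Step 4: conclusion.} For $z\in\partial D\cap B(z_0,R)$ put
$$
f_N(z)=\frac{\omega(B(z,2^{-N}))}{\sigma(B(z,2^{-N}))}\cdot\frac{\sigma(B(z_0,R))}{\omega(B(z_0,R))} .
$$
At such points $W=\sum_{B\in\BB_N}w_B\psi_B$. By \eqref{e:w}, doubling and the normalization $w_{B_0}=0$, we have $W=\log f_N+O(1)$ there. By Fubini's theorem and doubling, $\int\chi\log^+f_N\,d\sigma\le\int\chi f_N\,d\sigma\lesssim R^{d-1}$. So \eqref{e:goal} gives $\int_{B(z_0,R/2)}\log^-f_N\,d\sigma\lesssim R^{d-1}$.

Write $\omega=f\sigma+\omega^s$ with $\omega^s\perp\sigma$, and let $\Delta=B(z_0,r)$ with $R/4<r\le R/2$. Letting $N\to\infty$, the differentiation theorem, Fatou's lemma and doubling give
$$
\int_\Delta\log^-\Big(f\,\frac{\sigma(\Delta)}{\omega(\Delta)}\Big)\,d\sigma\le C\sigma(\Delta).
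$$
This implies \eqref{e:Ainf} for $f$. It also shows that $f>0$ $\sigma$-a.e., so $\sigma\ll\omega$. By Jensen's inequality, $\int_\Delta f\,d\sigma\ge e^{-C}\omega(\Delta)$ for all these balls. But $\omega(\Delta)^{-1}\int_\Delta f\,d\sigma\to0$ as $r\to0$ for $\omega^s$-a.e.\ $z_0$. Therefore $\omega^s=0$. \qed

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:t12}

\noindent\emph{Proof of Theorem \ref{t:2}.} The bubbles form a locally finite family of compact subsets of $D$. So $A$ is relatively closed, and $R_A$ is a.s.\ the event that infinitely many bubbles are hit. By \eqref{e:compare},
$$
\{\Sigma=\infty\}\subset\{S_a=\infty\},\qquad\{S_2=\infty\}\subset\{\Sigma_a=\infty\}.
$$
Up to $\omega$-null sets, $\{S_a=\infty\}=\{S_2=\infty\}$ by Proposition \ref{p:wiener}, and $\{\Sigma_a=\infty\}=\{\Sigma=\infty\}$ by Lemma \ref{l:density} and \eqref{e:doubling}. So all four sets agree $\omega$-a.e., and both claims follow from Proposition \ref{p:wiener}. \qed

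\noindent\emph{Proof of Theorem \ref{t:1}.} By Theorems \ref{t:2} and \ref{t:3}, $A$ is unavoidable if and only if $\Sigma=\infty$ $\sigma$-a.e. The series in \eqref{e:main} is
$$
\Pi(z)=\sum_{n\in I}c_n\Big(\frac{\delta_n}{|x_n-z|}\Big)^{d+\alpha-2}.
$$
It suffices to show that
\begin{equation}\label{e:marc}
\{\Pi<\infty\}=\{\Sigma<\infty\}\quad\text{up to a $\sigma$-null set.}
\end{equation}
This needs only Ahlfors regularity and the Marcinkiewicz integral argument \cite[Chapter I]{Ste}. Clearly $\Sigma\lesssim\Pi$. Conversely, let $F$ be one of the sets in Lemma \ref{l:density} for $\nu=\sigma$ and $a=4$, and put $d_n=\dist(x_n,F)\ge\delta_n$. Since $\alpha>1$,
$$
\int_F\Pi\,d\sigma\lesssim\sum_{n\in I}c_n\,\delta_n^{d-1}(\delta_n/d_n)^{\alpha-1}.
$$
The terms with $d_n<4\delta_n$ have a finite sum by \eqref{e:saw}. If $d_n\ge4\delta_n$ and $|z-x_n|<2\delta_n$, then $2\delta_n\le\dist(z,F)\le2d_n$. So the remaining terms add up to at most a constant times
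$$
\int_{\partial D\setminus F}\ \sum_{n\in I,\ |z-x_n|<2\delta_n\le\dist(z,F)}c_n\Big(\frac{\delta_n}{\dist(z,F)}\Big)^{\alpha-1}\sigma(dz).
$$
For fixed $z$, the centers in this sum with $\delta_n$ in a given dyadic interval lie in boundedly many Whitney cubes. By the last bound in \eqref{e:compare}, the integrand is bounded by a geometric series. Hence $\Pi<\infty$ $\sigma$-a.e.\ on $F$, which proves \eqref{e:marc}.

Finally, \eqref{e:main} implies \eqref{e:MV}. Under \eqref{e:sep} the two conditions coincide for large $\beta$, by Lemma \ref{l:greedy}. \qed

\section{Examples}\label{s:ex}

In all three examples $\alpha\in(1,2)$.

\begin{example}\rm
\emph{The test \eqref{e:MV} fails under any weaker pairwise separation.} Let $D$ be as in Theorem \ref{t:1} and let $\psi:(0,1)\to(0,\infty)$ satisfy $\liminf_{t\to0}\psi(t)/t^{1-\alpha/d}=0$. We construct an avoidable collection of disjoint bubbles that satisfies \eqref{e:MV} and $|x_m-x_n|\ge\delta_n\psi(r_n/\delta_n)$ for $m\ne n$. Condition \eqref{e:sep} corresponds to $\psi(t)=ct^{1-\alpha/d}$.

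Choose $t_k\to0$ so that $s_k=\psi(t_k)\vee t_k$ and $\eps_k=s_k/t_k^{1-\alpha/d}$ satisfy $\sum_k\eps_k^{d-\alpha}<\infty$. In each Whitney cube $Q$ of side $2^{-k}$, $k$ large, take as centers the points of a lattice of mesh $20s_k\ell_Q$ that lie in $B(y_Q,\eps_k\ell_Q)$, and put $r_n=t_k\delta_n$. The bubbles are disjoint and separated as required. There are $\asymp t_k^{\alpha-d}$ of them in $Q$, so $\sum_{x_n\in Q}c_n\asymp1$, and by (F) the series in \eqref{e:MV} diverges everywhere. But $q_Q\lesssim\eps_k^{d-\alpha}$, so $S_2$ is bounded. By Proposition \ref{p:wiener}, $A$ is avoidable.
\end{example}

\begin{example}\rm
\emph{Both implications of Theorem \ref{t:1} can fail if $\partial D$ is only Ahlfors regular.} We use a Cantor set with screened pieces, as in \cite{Bat} for Brownian motion. Let $n$ be large and even. Choose $n^{d-1}$ subcubes of $[0,1]^d$ of side $1/n$, at mutual distances at least $2\sqrt d/n$. Spread half of them on a lattice of mesh $\asymp n^{-(d-1)/d}$, and put the other half in a cluster of diameter $\lesssim n^{-1/d}$. Let $K$ be the self-similar set obtained by iteration, and let $D=B(0,4\sqrt d)\setminus K$. This set is fat and its boundary is Ahlfors regular.

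In this paragraph constants do not depend on $n$. The uniform self-similar measure built from the spread cubes alone has energy $\lesssim\sum_{j\ge0}(2n^{1-\alpha})^j$, so $\cp K\gtrsim1$ for large $n$. Let $Q$ be a small cube of the construction and let $K'$ be the part of $K$ in the cluster inside $Q$. The censored processes in $D$, in $D\cup Q$ and in $B(0,4\sqrt d)$ are parts of the same process $\ol Y$. So \eqref{e:Gup} holds in $D\cup Q$ with the constant for the ball. Moreover, $\omega(K\cap Q)$ is the probability that the process in $D\cup Q$ hits $K\cap Q$, and $\omega(K')$ is at most the probability that it hits $K'$. By \eqref{e:hit},
$$
\frac{\omega(K')}{\omega(K\cap Q)}\lesssim\frac{\cp K'}{\cp(K\cap Q)}\lesssim n^{-(d-\alpha)/d}.
$$
Fix $n$ so large that the left side is at most $1/4$. The corresponding ratio for $\sigma$ is $1/2$. By the law of large numbers for martingales, the frequency of generations in which a point of $K$ lies in the cluster is $1/2$ $\sigma$-a.e., while its upper frequency is at most $1/4$ $\omega$-a.e. So the restrictions of $\omega$ and $\sigma$ to $K$, which are nonzero, are mutually singular.

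Given a compact $F\subset K$, place a bubble $\ol B(y_Q,\ell_Q/(4\sqrt d))$ in every Whitney cube $Q$ with $\dist(y_Q,F)\ge2\delta(y_Q)$. Then \eqref{e:sep} holds, so we may take $I=\N$. We have $\Sigma=0$ on $F$, and $\Sigma_a=\infty$ off $F$ for large $a$ by (F). By Lemma \ref{l:density}, Theorem \ref{t:2} and \eqref{e:marc}, $A$ is unavoidable exactly when $\omega(F)=0$, whereas \eqref{e:main} holds exactly when $\sigma(F)=0$. Each of these can hold without the other.
\end{example}

\begin{example}\rm
\emph{Theorem \ref{t:2} fails without {\rm(T)}.} In each Whitney cube $Q$ of the unit ball with side $2^{-k}$, $k$ large, place one bubble of radius $r=k^{-1/(d-\alpha)}\ell_Q$ centered at distance $3r$ from $y_Q$. By Theorem \ref{t:1} this collection is unavoidable in the ball. Let $D$ be the ball with these points $y_Q$ removed. Then $D$ is fat. Points are polar, so the process is unchanged, $A$ is still unavoidable, and $\omega$ is carried by the sphere. But now $\delta(x_n)=3r_n=o(1-|x_n|)$. So at each point of the sphere the series $\Sigma$ has only finitely many terms.
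\end{example}

\end{document}
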